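\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Es}{\mathcal{E}_{\mathrm{s}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IF}{I_{\mathrm{F}}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\bz}{\bm{\zeta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}
\title{The Capacity of Mixed-ADC Massive MIMO\\ to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mixed-ADC receiver connects high-resolution analog-to-digital converters (ADCs) to $K$ of its $N$ antennas and one-bit ADCs to the others. It is usually assessed through the generalized mutual information (GMI) of Gaussian codebooks, which only bounds the capacity from below. Here the capacity itself is characterized by an explicit integral of the Fisher information. For fixed single input multiple output (SIMO) channels, this expression is within a universal constant of the capacity, for every channel vector, signal-to-noise ratio (SNR), $N$, $K\geq0$ and ADC assignment. It shows that Gaussian codebooks can lose an unbounded rate, and that the two kinds of ADCs together can create a regime with pre-log $3/4$. With $M$ transmit antennas, the expression bounds the capacity from above up to a constant depending only on $M$. When $K\geq2M$, it gives the capacity under the best ADC assignment to within a constant per transmit antenna. Finally, for $K\geq M$, a determinant-based ADC switch is shown to be nearly optimal at every SNR, also for independent users.
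\end{abstract}

\section{Introduction}
The converters of a large antenna array account for much of its circuit power. To reduce this cost, Liang and Zhang \cite{LZ} proposed keeping a few high-resolution ADCs and replacing the others by comparators. Their main result is the GMI of a Gaussian codebook with linear combining and nearest-neighbor decoding, together with the best combiner \cite[Props. 1--3]{LZ}. They did not determine how far this rate is from the capacity. They also left open how to switch the high-resolution ADCs at an arbitrary SNR, in particular with several users.

Later work has improved the achievable rates. The authors of \cite{WZ} optimized the output processing and codeword scaling of the nearest-neighbor decoder, and the authors of \cite{PS} analyzed norm-based switching under linear reception. The capacity is known in limiting cases. The authors of \cite{MH} showed that the noiseless one-bit SIMO channel has capacity at most $\log(4N+1)$, and the authors of \cite{RBEE} treated receivers that may tune their thresholds or combine antennas before quantization.

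The closest results come from Bayesian asymptotics \cite{CB}, which were applied to arrays of identical comparators in \cite{MSA}. Yang and Combes \cite{YC1,YC2} expressed the capacity of one-bit and other nonlinear multiple input multiple output (MIMO) channels through the integral of the square root of the Fisher determinant. Their error term vanishes as $N\to\infty$, with statistically identical antennas and with the SNR and the number of inputs fixed. The authors of \cite{DJS} obtained a Gaussian-weighted form of this integral for the related minimax regret of probit regression. There the design is uniform in a ball, and the signal amplitude is at most of order $N/(\log N)^{4.5}$. The Fisher volume of an arbitrary logistic design was bounded in \cite{Dowty}, without a comparison to capacity. None of these results gives a gap that is uniform over channels, array sizes and SNRs.

This paper provides such a gap. For fixed SIMO channels, the setting of the main result of \cite{LZ}, we determine the capacity to within a universal constant, with no assumption on the parameters. We evaluate the expression in closed form for two arrays. For one of them the capacity is $2\log N+O(1)$, while every Gaussian codebook has a bounded rate under any decoder.

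We then allow $M$ inputs. The converse extends in full generality, and the achievability extends when $K\geq M$ and the ADCs are suitably switched. For $M\geq2$ and $K<M$ we do not obtain an SNR-independent achievability gap. Our constants are large and have not been optimized; the point is that they are uniform.

Section II sets up the model. Section III treats SIMO channels, and Section IV treats the ADC switch and multiple inputs. Section V concludes, and the longer proofs are in the appendix.

\emph{Notation:} Logarithms are natural. The standard normal density and distribution function are $\phi$ and $\Phi$, and $|E|$ is the area of a planar set $E$. The symbols $O(\cdot)$, $\lesssim$ and $\asymp$ hide universal constants only, and $O(\cdot)$ terms may have either sign. A positive constant depending only on $M$ is written $c_M$ and may change from line to line.

\section{System Model}
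The input $\bx\in\mathbb{C}^M$ is received at antenna $n=1,\dots,N$ as
\begin{equation}
y_n=\bh_n^T\bx+z_n,\qquad r_n=\delta_ny_n+(1-\delta_n)\,\mathrm{sgn}(y_n).
\end{equation}
The noises $z_n\sim\mathcal{CN}(0,1)$ are independent, and $\mathrm{sgn}$ acts on the real and imaginary parts separately. The switch vector $\bd\in\{0,1\}^N$ has $K$ ones. The channel is fixed and known at both ends, and its capacity is
\begin{equation}
C(\bd)=\sup\{I(\bx;\mathbf r):\ \E\|\bx\|^2\leq M\Es\}.
\end{equation}
For $M=1$ this is the quantity $C(N,K,N-K)$ of \cite{LZ}. For $M\geq2$ it is the capacity of an $M$-antenna transmitter, and it bounds the sum capacity of $M$ separate users from above.

We work in real dimension $d=2M$, with $\bu=[\bx^{\mathrm R};\bx^{\mathrm I}]/\sqrt{\Es}$, so that $\E\|\bu\|^2\leq M$. After scaling, each of the two branches of antenna $n$ carries $\ba^T\bu+\mathcal N(0,1)$, where
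\begin{equation}
\ba=\sqrt{2\Es}\,[\bh_n^{\mathrm R};-\bh_n^{\mathrm I}]\quad\text{or}\quad
\ba=\sqrt{2\Es}\,[\bh_n^{\mathrm I};\bh_n^{\mathrm R}].
\end{equation}
The vectors of the one-bit branches are called \emph{comparators} and are listed as $\ba_1,\dots,\ba_L$, with $L=2(N-K)$. Let $\bG_0$ be $2\bI$ plus the sum of $\ba\ba^T$ over the high-resolution branches. For a weight function $w\geq0$, put
\begin{equation}\label{eq:J}
\bJ_w(\bu)=\bG+\sum_{l=1}^Lw(\ba_l^T\bu)\,\ba_l\ba_l^T,
\end{equation}
where $\bG=\bG_0$ unless stated otherwise. With
\[
\xi(t)=\frac{\phi(t)^2}{\Phi(t)\Phi(-t)},
\]
the Fisher information matrix of the channel is $\bJ_\xi(\bu)-2\bI$. Our capacity expression is
\begin{equation}\label{eq:IF}
\IF(\bd)=\log\E\Big[\sqrt{\det\big(\tfrac12\bJ_\xi(\bu)\big)}\,\Big],\qquad
\bu\sim\mathcal N(\mathbf 0,\tfrac12\bI).
\end{equation}
This is a regularized form of the Jeffreys integral of \cite{CB,YC2}. It has a closed-form integrand in $2M$ dimensions, and involves neither an optimization nor a sum over output patterns.

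\section{Capacity of Fixed SIMO Channels}
\subsection{Capacity to Within a Constant}
Throughout this section $M=1$. The following proposition is our main result.

\begin{prop}\label{prop:simo}
There is a universal constant $c$ such that, for all $N\geq1$, $0\leq K\leq N$, $h_1,\dots,h_N\in\mathbb C$, $\bd$ and $\Es>0$,
\begin{equation}
|C(\bd)-\IF(\bd)|\leq c.
\end{equation}
\end{prop}
\begin{proof}
See Appendix-B for the converse and Appendix-C for the achievability.
\end{proof}

For $K=N$, \eqref{eq:IF} equals $\log(1+\Es\sum_n|h_n|^2)$ exactly. As $\Es\to0$, it equals $\sum_n(\delta_n+\frac2\pi(1-\delta_n))|h_n|^2\Es+o(\Es)$, in agreement with \cite[Cor. 3]{LZ}. Gaussian dithering only rescales some of the $h_n$, so it is covered as well. Since $c$ is uniform, the proposition can also be averaged over any fading law, provided that the transmitter knows the channel and the power constraint applies to each block.

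\subsection{Asymptotic Behaviors}
Proposition \ref{prop:simo} allows $N$, $K$ and $\Es$ to grow together at arbitrary rates. We first consider equal gains and evenly spread phases.

\begin{cor}\label{cor:array}
Let $|h_n|=1$ for all $n$, and let the $N_1=N-K\geq1$ one-bit antennas have phases $\pi n/(2N_1)$, $n=1,\dots,N_1$. Then
\begin{equation}\label{eq:array}
C(\bd)=\log\Big(1+K\Es+\frac{\sqrt{KN_1}\,\Es}{(1+\Es)^{1/4}}
+N_1\log\big(1+\min\{\Es,N_1\}\big)\Big)+O(1).
\end{equation}
\end{cor}

The proof is in Appendix-E. Under linear combining, the two kinds of ADCs contribute separately at high SNR \cite[Cor. 4]{LZ}. In contrast, \eqref{eq:array} has a product term, which arises because the comparators resolve the phase while the high-resolution ADCs resolve the amplitude. For $K\geq1$ this term dominates when $(N_1\log^2N_1/K)^{2/3}\ll\Es\ll(N_1/K)^2$, and the pre-log is then $3/4$. For $K=0$, the doubly logarithmic growth in $\Es$ found in \cite{YC1} stops at $\log N+\log\log N+O(1)$.

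Unequal gains have a larger effect, as the next corollary shows.

\begin{cor}\label{cor:gauss}
Let $K=0$. Then $C\leq2\log N+O(1)$ for every channel and SNR. For $h_n=2^n$ and $\Es=1$ we have $C=2\log N+O(1)$, whereas $I(x;\mathbf r)=O(1)$ for every circularly symmetric Gaussian input, whatever its power.
\end{cor}

The proof is also in Appendix-E. A GMI never exceeds the mutual information of its input law. On this channel, therefore, the Gaussian-codebook rates of \cite{LZ,WZ} stay bounded as the capacity grows. The capacity is also about twice the noiseless bound of \cite{MH}. There is no contradiction, because noise lets the comparators measure amplitude \cite{MSA}.

\section{Extension to the Multi-User Scenario}
\subsection{ADC Switch at Any SNR}
Define
\begin{equation}
\bA(\bd)=\bI+\Es\sum_n\delta_n\bh_n^*\bh_n^T,\qquad
\tau(\bd)=\max_{n:\,\delta_n=0}\Es\,\bh_n^T\bA(\bd)^{-1}\bh_n^*,
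\end{equation}
with $\tau=0$ if $K=N$. Since $\bG_0$ is twice the real form of $\bA$, we also have $\tau=\max_l\ba_l^T\bG_0^{-1}\ba_l$. Call $\bd^\star$ \emph{exchange-stable} if moving one pair of high-resolution ADCs to another antenna cannot increase $\det\bA$. Repeated exchanges always reach such a vector. For $M=1$ it selects the $K$ strongest antennas.

\begin{prop}\label{prop:switch}
Let $K\geq M$ and let $\bd^\star$ be exchange-stable. Then $\tau(\bd^\star)\leq M/(K-M+1)$. For every $\bd$, every input with $\E\|\bx\|^2\leq M\Es$ and every set $U$ of users,
\begin{equation}\label{eq:switch}
I_{\bd}(\bx_U;\mathbf r|\bx_{U^c})\leq I_{\bd^\star}(\bx_U;\mathbf r|\bx_{U^c})
+M\log\Big(1+\frac K{K-M+1}\Big)+M\log2.
\end{equation}
The last term is absent if the users are independent and each has power at most $\Es$.
\end{prop}
\begin{proof}
The bound on $\tau$ is the exchange argument of D-optimal design \cite{MSTX,MO}. Let $S$ be the support of $\bd^\star$ and let $n\notin S$. Put $\bA'=\bA(\bd^\star)+\Es\bh_n^*\bh_n^T$ and $\ell_m=\Es\bh_m^T\bA'^{-1}\bh_m^*$ for $m\in S\cup\{n\}$. These $K+1$ numbers sum to at most $M$. Deleting antenna $m$ multiplies $\det\bA'$ by $1-\ell_m$, so by stability $\ell_n$ is the smallest of them. Hence
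\[
\Es\bh_n^T\bA(\bd^\star)^{-1}\bh_n^*=\frac{\ell_n}{1-\ell_n}\leq\frac M{K-M+1}.
\]
Let $\by_1$ collect the unquantized signals on $S$, and $\by_2$ those selected by $\bd$ outside $S$. Let $\bs$ collect $\bx_{U^c}$ and the remaining one-bit outputs. The output under $\bd$ is a function of $(\by_1,\by_2,\bs)$, and $(\by_1,\bs)$ is a function of $\bx_{U^c}$ and the output under $\bd^\star$. The loss is thus at most $I(\bx;\by_2|\by_1,\bs)$. We apply Lemma \ref{lem:side} of Appendix-A. There $\mathrm{tr}(\bA_1^{-1}\bA_2)\leq M+K\tau(\bd^\star)$, and the arithmetic-geometric mean inequality gives \eqref{eq:switch}.
\end{proof}

For one user, selecting the strongest antennas therefore loses at most one bit at any SNR. For several users, the norm-based switch of \cite{LZ} has no such guarantee. If $K=2$, $\bh_1=\bh_2=[2,0]^T$ and $\bh_3=[0,1]^T$, it yields pre-log one, while selecting antennas 1 and 3 yields pre-log two.

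\subsection{Capacity with $M$ Inputs}
The converse part of Proposition \ref{prop:simo} holds in every dimension.

\begin{prop}\label{prop:converse}
For all $M$, $N$, $K$, channels, $\bd$ and $\Es$, we have $C(\bd)\leq\IF(\bd)+c_M$.
\end{prop}
\begin{proof}
See Appendix-B.
\end{proof}

When $\tau$ is bounded, the gap is two-sided and linear in $M$.

\begin{prop}\label{prop:mimo}
For all $M$, $N$, $K$, channels, $\bd$ and $\Es$,
\begin{equation}
|C(\bd)-\IF(\bd)|\lesssim M\log(2+\tau(\bd)).
\end{equation}
\end{prop}
\begin{proof}
See Appendix-D.
\end{proof}

Proposition \ref{prop:switch} shows that the switch can always make $\tau$ bounded. Combining it with Proposition \ref{prop:mimo} gives the next corollary.

\begin{cor}\label{cor:mimo}
If $K\geq M$ and $\bd^\star$ is exchange-stable, then for every channel and SNR,
\begin{equation}
\Big|\max_{\bd}C(\bd)-\IF(\bd^\star)\Big|\lesssim M\log\Big(2+\frac M{K-M+1}\Big).
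\end{equation}
In particular, for $K\geq2M$ the gap is a universal constant per transmit antenna.
\end{cor}

\section{Conclusion}
One Fisher information integral gives the capacity of every mixed-ADC SIMO channel to within a universal constant. It also gives the capacity of every optimally switched MIMO channel with $K\geq2M$ to within a constant per transmit antenna.

The natural complete statement is $|C(\bd)-\IF(\bd)|\lesssim M$ for all $M$, $K$ and $\bd$. We have neither proved nor disproved it. For $M\geq2$ and unbounded $\tau$ we have only the converse of Proposition \ref{prop:converse}, because the achievability argument of Appendix-C is planar. The capacity region of separate users and numerically small constants also remain open.

\section*{Appendix}
\subsection{Preliminaries}
We begin with two lemmas.

\begin{lem}\label{lem:side}
Let $\by_i=\bH_i\bx+\mathbf z_i$, $i=1,2$, with $\mathbf z_i\sim\mathcal{CN}(\mathbf 0,\bI)$ and $\E\|\bx\|^2\leq M\Es$. Suppose that $\mathbf z_1$ is independent of $\bx$ and that $\mathbf z_2$ is independent of $(\bx,\mathbf z_1,\bs)$. Put $\bA_1=\bI+\Es\bH_1^H\bH_1$ and $\bA_2=\bA_1+\Es\bH_2^H\bH_2$. Then
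\[
I(\bx;\by_2|\by_1,\bs)\leq\log\det(\bA_1^{-1}\bA_2)+M\log2.
\]
The last term is absent if $\mathrm{Cov}(\bx)\preceq\Es\bI$.
\end{lem}
\begin{proof}
Let $\bm\Sigma\succeq\mathrm{Cov}(\bx)$ be positive definite, and let $\hat\bx(\by_1)$ be the affine minimum mean square error estimator designed for covariance $\bm\Sigma$. Its error covariance is at most $(\bm\Sigma^{-1}+\bH_1^H\bH_1)^{-1}$. Therefore
\[
I(\bx;\by_2|\by_1,\bs)\leq h(\by_2-\bH_2\hat\bx)-h(\mathbf z_2)
\leq\log\frac{\det(\bm\Sigma^{-1}+\bH_1^H\bH_1+\bH_2^H\bH_2)}{\det(\bm\Sigma^{-1}+\bH_1^H\bH_1)}.
\]
The choice $\bm\Sigma=\Es\bI$ gives the second claim. In general, take $\bm\Sigma=\mathrm{Cov}(\bx)+\Es\bI$. The numerator is then at most $\Es^{-M}\det\bA_2$. The denominator is at least $\det\bA_1/\det\bm\Sigma\geq(2\Es)^{-M}\det\bA_1$.
\end{proof}

For $\beta\geq1$, the \emph{$\beta$-enhanced channel} outputs the comparator bits and $\bu+\mathcal N(\mathbf 0,\bG^{-1})$, where $\bG=\beta\bG_0$. It amounts to adding an observation with $\bA_2=\bI+\beta\bA_1$. By Lemma \ref{lem:side}, its capacity $C_\beta$ satisfies
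\begin{equation}\label{eq:enh}
C\leq C_\beta\leq C+M\log(2\beta+2).
\end{equation}
We write $P_\bu$ for its output law. For any probability measures $\mu$ and $\nu$, the mixture $\bar P=\int P_{\bu'}\,\mu(d\bu')$ obeys
\begin{equation}\label{eq:dual}
I(\bu;\text{output})\leq\E D(P_\bu\|\bar P),\qquad
D(P_\bu\|\bar P)\leq\int D(P_\bu\|P_{\bu'})\,\nu(d\bu')+D(\nu\|\mu).
\end{equation}
The first inequality is the duality bound \cite{LM}, and the second is data processing.

Put $\Lambda(s)=\phi(s)/(\Phi(s)\Phi(-s))$. The usual Gaussian tail bounds give
\begin{equation}\label{eq:tails}
\Lambda(s)\leq2(1+|s|),\qquad e^{-t^2/2}\lesssim\xi(t)\lesssim e^{-t^2/4}.
\end{equation}
Differentiating in $t'$ shows that the divergence between the outputs of one comparator at levels $t$ and $t'$ is
\begin{equation}\label{eq:KL}
D(t\|t')=\int_t^{t'}\!\!\int_t^s\phi(q)\Lambda(s)\,dq\,ds.
\end{equation}
Finally, let $\chi$ be the indicator of $[-1,1]$, let $\omega(t)=(1+|t|)^{-2d-2}$, and set
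\[
Z_w=\int_{\mathbb R^d}e^{-\|\bu\|^2}\sqrt{\det\bJ_w(\bu)}\,d\bu,\qquad
V=\int_{\|\bu\|\leq1}\sqrt{\det\bJ_\chi(\bu)}\,d\bu.
\]
When $\bG=\bG_0$ we have $\IF=\log Z_\xi-M\log2\pi$.

\begin{lem}\label{lem:weights}
Let $\bG$ be any positive definite matrix.
(i) If $w(t)=e^{-\kappa t^2}$ with $\kappa>0$ fixed, then $\log Z_w=\log Z_\xi+O(M)$, where the constant depends only on $\kappa$.
(ii) The numbers $Z_\xi$, $Z_\omega$ and $V$ agree up to factors $c_M$.
\end{lem}
\begin{proof}
Let $\lambda\geq1$. Clearly $Z_w$ increases with $w$, and $Z_{\lambda w}\leq\lambda^MZ_w$. The substitution $\bu\to\lambda\bu$ gives $Z_{w(\cdot/\lambda)}\leq\lambda^dZ_w$. With \eqref{eq:tails}, this proves (i).

By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\det\Big(\bG+\sum_lw_l\ba_l\ba_l^T\Big)=\sum_{T\subset\{1,\dots,L\}}c_T\prod_{l\in T}w_l,\qquad c_T\geq0.
\end{equation}
Group the terms of $\det\bJ_\omega(\bu)$ by the least $k\geq0$ such that $|\ba_l^T\bu|\leq2^k$ for all $l\in T$. This gives
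\[
\sqrt{\det\bJ_\omega}\leq\sum_{k\geq0}2^{-(k-1)(d+1)}\sqrt{\det\bJ_{\chi(\cdot/2^k)}},
\]
and so $Z_\omega\leq2^{d+2}Z_\chi$. Also $\chi\lesssim\xi\leq c_M\omega$. Lastly, $\det\bJ_\chi$ is nonincreasing along rays from the origin, so the integral of its square root over the ball of radius $k+1$ is at most $(k+1)^dV$. Thus $V/e\leq Z_\chi\leq\sum_{k\geq0}e^{-k^2}(k+1)^dV$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:converse}}
We use the $1$-enhanced channel and show that every input has a neighborhood of bounded divergence and substantial Fisher volume. Fix $\bu$, and change the signs of the comparators so that $t_l=\ba_l^T\bu\geq0$. Let
\[
\eta(t)=\int_0^t(1+|s|)^{-d-1}ds,\qquad\epsilon=\eta(1)<1.
\]
For $\bv\in\mathbb R^d$, let $\bz(\bv)\in\mathbb R^{L+d}$ consist of the numbers $\eta(t_l+\ba_l^T\bv)-\eta(t_l)$ and the entries of $\bG^{1/2}\bv$. The Jacobian matrix of $\bz$ has Gram matrix $\bJ_\omega(\bu+\bv)$, and $\|\bz(\bv)\|\geq\|\bv\|$. The $i$-th entry of $\bz(\bv)$ has the sign of $\mathbf p_i^T\bv$, where $\mathbf p_i$ is the corresponding comparator or row of $\bG^{1/2}$.

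\emph{Step 1: a half-space of bounded divergence.} Let $\mathcal K$ be the convex hull of $\mathbf 0$ and the points $-\ba_l/(1+t_l)$. Let $\sigma$ be its support function and $\mathbf c$ its centroid. Minkowski's inclusion $\mathbf c-\mathcal K\subset d(\mathcal K-\mathbf c)$ gives $\sigma(-\bv)\leq d\sigma(\bv)$ on the half-space $\mathcal H=\{\mathbf c^T\bv\geq0\}$. If $\mathbf c=\mathbf 0$, any half-space will do. Define
\[
\Omega=\{\bv\in\mathcal H:\|\bz(\bv)\|<\epsilon\}.
\]
For $\bv\in\Omega$, each $t_l'=t_l+\ba_l^T\bv$ exceeds $-1$, so $\sigma(\bv)<1$. Then $\sigma(-\bv)<d$, which gives $1+t_l'<(d+1)(1+t_l)$. Consequently $1+|s|\leq(d+1)(1+|q|)$ throughout the domain of integration of $D(t_l\|t_l')$ in \eqref{eq:KL}. On that domain, \eqref{eq:tails} yields $\phi(q)\Lambda(s)\leq c_M\eta'(q)\eta'(s)$. Integrating, summing over $l$ and adding the Gaussian term $\frac12\bv^T\bG\bv$, we obtain
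\begin{equation}\label{eq:ball}
D(P_\bu\|P_{\bu+\bv})\leq c_M\|\bz(\bv)\|^2\leq c_M,\qquad\bv\in\Omega.
\end{equation}

\emph{Step 2: the volume of $\Omega$.} We use distance functions and a degree argument, in the manner of Besicovitch's inequality \cite{Gromov}. Choose orthonormal coordinates with $\mathcal H=\{v_d\geq0\}$. Let $\mathcal C(\bv)\subset\mathbb R^{L+d}$ be the closed cone of vectors whose $i$-th entry is zero or has the sign of $\mathbf p_i^T\bv$, for every $i$. Let $\Sigma_k$ be the union of the $\mathcal C(\bv)$ over $v_{k+1}=\dots=v_d=0$. It is closed and symmetric, and $\Sigma_0=\{\mathbf 0\}$. For such $\bv$ and $\bz\in\mathcal C(\bv)$, set
\[
f_k(\bz)=\mathrm{sgn}(v_k)\,\mathrm{dist}(\bz,\Sigma_{k-1}).
\]
Suppose that $\bz\in\mathcal C(\bv)$ and $\bz'\in\mathcal C(\bv')$ with $v_k>0>v_k'$. The segment $[\bv,\bv']$ contains a point $\bv''$ with $v_k''=0$. Setting to zero the entries of $\bz$ with $\zeta_i\zeta_i'\leq0$ produces a vector of $\mathcal C(\bv'')$. Hence $\bz$, and likewise $\bz'$, is within $\|\bz-\bz'\|$ of $\Sigma_{k-1}$. It follows that $f_k$ is well defined, odd and $2$-Lipschitz on $\Sigma_k$. Extend it to a $2$-Lipschitz function on $\mathbb R^{L+d}$ by McShane's theorem, and take the odd part.

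On $\Sigma_k$ we have
\begin{equation}\label{eq:coercive}
\|\bz\|\leq\tfrac12(3^k-1)\max_{j\leq k}|f_j(\bz)|.
\end{equation}
Indeed, if the maximum is $m$, a nearest point of $\Sigma_{k-1}$ is within $m$ of $\bz$ and has $|f_j|\leq3m$ for $j<k$. So \eqref{eq:coercive} follows by induction.

Let $F(\bv)=(f_1,\dots,f_d)(\bz(\bv))$. The straight homotopy from $\bz(\bv)$ to $(\mathbf p_i^T\bv)_i$ stays in $\mathcal C(\bv)$ and has norm at least $\|\bv\|$. By \eqref{eq:coercive}, $F$ is therefore properly homotopic to an odd map of $\mathbb R^d$. Borsuk's theorem says that such a map has odd degree, so $F$ is onto. Moreover, $F_d(\bv)>0$ implies $v_d>0$. Using \eqref{eq:coercive} again, we see that $F(\Omega)$ contains an open half-ball of radius $3^{-d}\epsilon$.

Almost everywhere, $\|\bJ_\omega(\bu+\bv)^{-1/2}\nabla F_j(\bv)\|\leq2$ for each $j$. Hadamard's inequality and the area formula then give
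\begin{equation}\label{eq:vol}
\int_\Omega\sqrt{\det\bJ_\omega(\bu+\bv)}\,d\bv\geq2^{-d}\,\mathrm{vol}\,F(\Omega)\geq1/c_M.
\end{equation}

\emph{Step 3: duality.} In \eqref{eq:dual}, let $\mu$ have density $e^{-\|\bu'\|^2}\sqrt{\det\bJ_\omega(\bu')}/Z_\omega$, and let $\nu$ be $\mu$ conditioned on $\bu+\Omega$. Since $\Omega$ lies in the unit ball, \eqref{eq:ball} and \eqref{eq:vol} yield
\[
D(P_\bu\|\bar P)\leq\log Z_\omega+(\|\bu\|+1)^2+c_M.
\]
The power constraint, \eqref{eq:enh} and Lemma \ref{lem:weights} complete the proof.

\subsection{Achievability in Proposition \ref{prop:simo}}
Now $d=2$ and $\bG=\gamma\bI$ with $\gamma=2+2\Es\sum_n\delta_n|h_n|^2$. Let $\mathbb D$ be the closed unit disk, $W=\sqrt{\det\bJ_\chi}$ and $S_l=\{|\ba_l^T\bu|\leq1\}$. Then
\begin{equation}\label{eq:W}
W^2=\gamma^2+\gamma\sum_l\|\ba_l\|^2\mathbf 1_{S_l}
+\sum_{l<l'}\det[\ba_l,\ba_{l'}]^2\,\mathbf 1_{S_l\cap S_{l'}}.
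\end{equation}
The input density will be proportional to $W$ on a subset of $\mathbb D$ where few points are confusable with each other.

Call $\bu$ \emph{bracketed} if there are linearly independent $\ba,\ba'\in\{\pm\ba_l\}$ such that $\ba^T\ba'\leq0$ and $\ba^T\bu,\ \ba'^T\bu\in[\frac12,1]$. The inverse Gram matrix of this pair has nonnegative entries, so $\bu=\lambda\ba+\lambda'\ba'$ with $\lambda,\lambda'\geq0$. Since $\|\bu\|^2\leq\lambda+\lambda'$, expanding $\bu^T\bv$ shows that
\begin{equation}\label{eq:key}
\|\bv\|\leq\|\bu\|/8\quad\Longrightarrow\quad\min\{\ba^T\bv,\ba'^T\bv\}\leq1/8.
\end{equation}
Let $\mathcal G$ consist of the points of $\mathbb D$ that are bracketed or have norm at least $1/4$. This choice is motivated by the counting of locally lowest vertices in hyperplane arrangements \cite{Clarkson}. We need three lemmas.

\begin{lem}\label{lem:halo}
Let $E\subset\mathbb D$ be measurable. Any finite family of origin-symmetric convex bodies $Q\subset\mathbb D$ with $|Q\cap E|\geq|Q|/32$ has a union of area $\lesssim|E|$.
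\end{lem}
\begin{proof}
Let the largest norm on $Q$ be $A\in(2^{-j-1},2^{-j}]$, attained at angle $\theta_0$, and put $B=|Q|/A$. By convexity and symmetry, $Q$ lies in the strip of width $B$ around the line at angle $\theta_0$. With $s=|\sin(\theta-\theta_0)|$, its radial function therefore satisfies
\[
\rho_Q(\theta)\leq\min\{A,B/(2s)\}\leq2B/(s+B/A).
\]
The part of $Q$ within radius $A/128$ has area at most $|Q|/64$. Hence $E_j=E\cap\{2^{-j-8}<\|\bu\|\leq2^{-j}\}$ has area at least $AB/64$ in the directions with $s\leq64B/A$. Define
\[
g_j(\theta)=\int_{\mathbb R}\mathbf 1_{E_j}(\rho e^{i\theta})|\rho|\,d\rho\leq4^{-j},\qquad
\theta\in\mathbb R/\pi\mathbb Z.
\]
Its Hardy--Littlewood maximal function obeys $g_j^*(\theta)\gtrsim AB/(s+B/A)$, so $\rho_Q\lesssim2^jg_j^*$. The maximal operator is bounded on $L^2$. Thus the sets $Q$ with a given $j$ cover an area $\lesssim4^j\int g_j^2\leq\int g_j=|E_j|$. Finally, $\sum_j|E_j|\leq8|E|$.
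\end{proof}

\begin{lem}\label{lem:good}
We have $\int_{\mathcal G}W\gtrsim V$.
\end{lem}
\begin{proof}
On $\mathbb D$, \eqref{eq:W} has the form $W^2=\sum_Qc_Q\mathbf 1_Q$, with $c_Q>0$ and origin-symmetric convex bodies $Q\subset\mathbb D$. We claim that $|Q\cap\mathcal G|\geq|Q|/16$. If a point $\bu_0$ of largest norm in $Q$ has $\|\bu_0\|\geq1/2$, then $\frac34\bu_0+\frac14Q\subset Q\cap\mathcal G$. Otherwise $Q$ is a whole parallelogram $S_l\cap S_{l'}$. Choosing signs so that $\ba_l^T\ba_{l'}\leq0$, we find that the sixteenth of $Q$ on which both levels lie in $[\frac12,1]$ is bracketed.

The rest is a level-set argument familiar from Hardy space theory (see \cite{FJ}). For $\lambda>0$, let $E_\lambda=\{\bu\in\mathcal G:W(\bu)>\lambda\}$. By Lemma \ref{lem:halo}, the sets $Q$ with $|Q\cap E_\lambda|\geq|Q|/32$ cover an area $\lesssim|E_\lambda|$. Outside their union only the other sets contribute to $W^2$, and each of those has $|Q|\leq32|Q\cap(\mathcal G\setminus E_\lambda)|$. Markov's inequality gives
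\[
|\{\bu\in\mathbb D:W(\bu)>\lambda\}|\lesssim|E_\lambda|+\lambda^{-2}\int_{\mathcal G\setminus E_\lambda}W^2.
\]
Integrating over $\lambda>0$ proves the lemma.
\end{proof}

Let $\psi$ clip its argument to $[-12,12]$, and define a metric $\Delta$ by
\[
\Delta(\bu,\bv)^2=\gamma\|\bu-\bv\|^2+\sum_l\big(\psi(\ba_l^T\bu)-\psi(\ba_l^T\bv)\big)^2.
\]

\begin{lem}\label{lem:local}
Every closed $\Delta$-ball $\mathcal B$ of radius $R\geq1$ satisfies $\int_{\mathcal G\cap\mathcal B}W\lesssim R^8$.
\end{lem}
\begin{proof}
It suffices to work within one closed sector of angle $\pi/4$. We show that each annulus $\{2^{-j-1}\leq\|\bu\|\leq2^{-j}\}$ contributes $\lesssim R^4$, and that $\lesssim R^4$ annuli contribute.

\emph{One annulus.} Let $X$ be the part of $\mathcal B$ in the sector and the annulus, and let $\bu_\pm$ be its angularly extreme points. Every point of $X$ is a nonnegative combination of $\bu_\pm$ whose coefficients have sum in $[\frac13,3]$. Call a comparator \emph{exceptional} if $|\ba_l^T\bu|\leq1$ somewhere on $X$ and $|\ba_l^T\bu|>12$ elsewhere on $X$. One of its two levels $\ba_l^T\bu_\pm$ then exceeds $4$ in modulus, and the other has the opposite sign or modulus at most $3$. So it contributes at least $1$ to $\Delta(\bu_+,\bu_-)^2$, and there are at most $4R^2$ exceptional comparators.

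Let $\mathbf B$ be $\gamma\bI$ plus the sum of $\ba_l\ba_l^T$ over the comparators with $|\ba_l^T\bu|\leq12$ throughout $X$. On $X$, the matrix $\bJ_\chi$ is at most $\mathbf B$ plus the exceptional terms. The integral $\int_XW$ is invariant under linear changes of coordinates, so assume $\mathbf B=\bI$. Then $X$ lies in a disk of radius $2R$. Expand the determinant as in \eqref{eq:W} and take square roots termwise. The constant term contributes at most $4\pi R^2$, each exceptional comparator at most $8R$, and each pair at most $4$. Thus $\int_XW\lesssim R^4$.

\emph{The number of annuli.} At most three annuli contain points of norm at least $1/4$. From every fourth contributing annulus among the others, pick a bracketed point of $\mathcal B$ in the sector and fix a bracketing pair for it. Let $Y$ be any finite set of the points so chosen. Their norms differ by factors of at least $8$.

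Consider a nonempty $Y'\subset Y$ with innermost point $\bv_0$. Let $\bv_1,\bv_2$ be its angularly extreme points, and let $\bv_3,\bv_4\in Y'$ maximize $|\det[\bv_3,\bv_4]|$. If $Y'$ lies on one ray, take $\bv_3=\bv_4$ outermost. By Cramer's rule, every point of $Y'$ is a combination of $\bv_3,\bv_4$ with coefficients in $[-1,1]$. Let $T$ be the set of $\ba\in\{\pm\ba_l\}$ such that
\[
|\psi(\ba^T\bv_i)-\psi(\ba^T\bv_0)|\geq1/32\quad\text{for some }i\in\{1,2,3,4\}.
\]
Since $\mathcal B$ has diameter at most $2R$, we have $|T|\leq n_R$ for some $n_R\lesssim R^2$.

Suppose that $\ba\notin T$ and $\ba^T\bv_0\leq1/8$. If $\ba^T\bv_0\leq-1/32$, then $\ba^T\bv$ is negative at $\bv_1$ and $\bv_2$, and hence on all of $Y'$. Otherwise $|\ba^T\bv|\leq5/32$ at $\bv_3$ and $\bv_4$, and hence $|\ba^T\bv|<1/2$ on $Y'$. In neither case can $\ba$ belong to the bracketing pair of a point of $Y'$. So by \eqref{eq:key}, every point of $Y'\setminus\{\bv_0\}$ has a bracketing vector $\ba\in T$ with $\ba^T\bv_0\leq1/8$.

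Taking $Y'=Y$, we find a set $Y_1$ of at least $(|Y|-1)/n_R$ points that share one bracketing vector. Now take $Y'=Y_1$. The shared vector has level at least $1/2$ at the new $\bv_0$, so the vectors obtained this time are the other members of the pairs. Thus at least $(|Y_1|-1)/n_R$ points share both vectors. By \eqref{eq:key}, no two points of $Y$ can do so. Hence $|Y|\leq1+n_R+n_R^2\lesssim R^4$.
\end{proof}

We now finish the proof. With $\vartheta=\arcsin\sqrt\Phi$, the Bhattacharyya coefficient of $P_\bu$ and $P_\bv$ in the $1$-enhanced channel is
\[
\varrho(\bu,\bv)=e^{-\gamma\|\bu-\bv\|^2/8}\prod_l\cos\big(\vartheta(\ba_l^T\bu)-\vartheta(\ba_l^T\bv)\big)
\leq e^{-c'\Delta(\bu,\bv)^2}.
\]
Here $c'>0$ is universal, because $\vartheta'$ is bounded below on $[-12,12]$. Summing Lemma \ref{lem:local} over integer radii gives $\int_{\mathcal G}\varrho(\bu,\bv)W(\bv)\,d\bv\lesssim1$ for every $\bu$.

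Let the input have density proportional to $W\mathbf 1_{\mathcal G}$, which meets the power constraint. Mutual information is at least the cutoff rate $-\log\E\varrho(\bu,\bv)$, where $\bu,\bv$ are independent inputs \cite[Ch. 5]{Gallager}. Therefore $C_1\geq\log\int_{\mathcal G}W-O(1)$. Lemmas \ref{lem:good} and \ref{lem:weights} and \eqref{eq:enh} give $C\geq\IF-O(1)$.

\subsection{Proof of Proposition \ref{prop:mimo}}
Take $\beta=2+\tau$ and $\bG=\beta\bG_0$, so that $\bG\succeq4\bI$ and $\ba_l^T\bG^{-1}\ba_l\leq1$. Write $\bJ_\kappa$ and $Z_\kappa$ for the weight $e^{-\kappa t^2}$. Replacing $\bG_0$ by $\bG$ multiplies $Z_\xi$ by at most $\beta^M$. By \eqref{eq:enh} and Lemma \ref{lem:weights}(i), it suffices to prove
\[
\log Z_2-O(M)\leq C_\beta\leq\log Z_{1/64}+O(M).
\]
The logarithm of \eqref{eq:CB} is convex in $(\log w_l)_l$. So if $\bv$ is a centered Gaussian vector with covariance at most $\bG^{-1}$, Jensen's inequality gives
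\begin{equation}\label{eq:jensen}
\E\log\det\Big(\bG+\sum_lw_le^{-(\ba_l^T\bv)^2}\ba_l\ba_l^T\Big)
\geq\log\det\Big(\bG+\sum_lw_l\ba_l\ba_l^T\Big)-d.
\end{equation}

\emph{Converse.} If $|q-t|\leq|\epsilon|$, then $\phi(q)\leq e^{-q^2/8}\leq e^{-t^2/16+\epsilon^2/8}$. For $\epsilon\sim\mathcal N(0,s^2)$ with $s\leq1$, \eqref{eq:tails} and \eqref{eq:KL} therefore give
\[
\E D(t\|t+\epsilon)\lesssim s^2e^{-t^2/32}.
\]
In \eqref{eq:dual}, take $\nu=\mathcal N(\bu,\bJ_{1/32}(\bu)^{-1})$, and let $\mu$ have density $e^{-\|\bu'\|^2}\sqrt{\det\bJ_{1/64}(\bu')}/Z_{1/64}$. The average divergence is $\lesssim\mathrm{tr}(\bJ_{1/32}(\bu)\bJ_{1/32}(\bu)^{-1})=d$. Since $e^{-(t+\epsilon)^2/64}\geq e^{-t^2/32}e^{-\epsilon^2}$, \eqref{eq:jensen} yields
\begin{align*}
D(\nu\|\mu)&=\log Z_{1/64}+\E_\nu\|\bu'\|^2
+\tfrac12\E_\nu\log\frac{\det\bJ_{1/32}(\bu)}{\det\bJ_{1/64}(\bu')}-M\log2\pi e\\
&\leq\log Z_{1/64}+\|\bu\|^2+O(M).
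\end{align*}
Averaging over $\bu$ gives the upper bound.

\emph{Achievability.} Let $\bu=\bs+\bv$, where $\bv\sim\mathcal N(\mathbf 0,\bG^{-1})$ is independent of $\bs$, and $\bs$ has density $e^{-2\|\bs\|^2}\sqrt{\det\bJ_2(\bs)}/Z'$. The determinant is nonincreasing along rays. Hence $Z'\geq2^{-M}Z_2$ and $\E\|\bs\|^2\leq d/4$. As $\mathrm{tr}\,\bG^{-1}\leq d/4$, the power constraint holds.

Let $\by$ be the Gaussian output and $\mathbf b\in\{0,1\}^L$ the comparator bits. Given $\bu$, the three variables $\bs$, $\by$ and $\mathbf b$ are independent. Revealing $\bs$ to the receiver therefore adds at most
\begin{equation}\label{eq:genie}
I(\bu;\bs|\by,\mathbf b)\leq I(\bu;\bs|\by)=h(\bu|\by)-h(\bu|\bs,\by)\leq M\log2.
\end{equation}
The last step uses $h(\bu|\by)\leq h(\mathcal N(\mathbf 0,\bG^{-1}))$ and the fact that, given $(\bs,\by)$, the input is Gaussian with covariance $\frac12\bG^{-1}$.

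We bound $h(\bu|\bs,\mathbf b)$ by changing variables through a gradient map, as is done for reverse log-Sobolev inequalities \cite{AKSW}. With $\lambda_l=e^{-(\ba_l^T\bs)^2}$, put
\[
\mathbf T=\bG(\bu-\bs)+\sum_l\lambda_l\big(\Phi(\ba_l^T\bu)-b_l\big)\ba_l.
\]
For fixed $(\bs,\mathbf b)$, this is the gradient of a strongly convex function of $\bu$, and hence a diffeomorphism. Its Jacobian matrix is $\bG+\sum_l\lambda_l\phi(\ba_l^T\bu)\ba_l\ba_l^T$, and
\[
\lambda_l\phi(\ba_l^T\bu)\gtrsim\lambda_l^2e^{-(\ba_l^T\bv)^2}.
\]
By \eqref{eq:jensen}, its expected log-determinant is at least $\E\log\det\bJ_2(\bs)-O(M)$. Given $(\bs,\bu)$, the terms $\Phi(\ba_l^T\bu)-b_l$ are independent and centered, so $\E[\mathbf T\mathbf T^T|\bs]\preceq\bJ_2(\bs)$. The Gaussian bound on $h(\mathbf T|\bs)$ now gives
\[
h(\bu|\bs,\mathbf b)\leq-\tfrac12\E\log\det\bJ_2(\bs)+O(M).
\]
On the other hand, $h(\bu)\geq h(\bs)\geq\log Z'-\frac12\E\log\det\bJ_2(\bs)$. Subtracting and using \eqref{eq:genie}, we get $I(\bu;\by,\mathbf b)\geq\log Z_2-O(M)$.

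\subsection{Proofs of Corollaries \ref{cor:array} and \ref{cor:gauss}}
By Proposition \ref{prop:simo} and Lemma \ref{lem:weights}, $C=\log V+O(1)$. With $\mathbf S=\bJ_\chi-\gamma\bI$, \eqref{eq:W} gives
\begin{equation}\label{eq:three}
V\asymp\gamma+\sqrt\gamma\,V_1+V_2,\qquad
V_1=\int_{\mathbb D}\sqrt{\mathrm{tr}\,\mathbf S},\qquad
V_2=\int_{\mathbb D}\sqrt{\det\mathbf S}.
\end{equation}

In Corollary \ref{cor:array}, $\gamma=2+2K\Es$. The $2N_1$ comparators have norm $\alpha=\sqrt{2\Es}$, and their directions are equally spaced modulo $\pi$. At any $\bu$, those with $|\ba_l^T\bu|\leq1$ are consecutive. If there are $m$ of them, then $\mathrm{tr}\,\mathbf S=\alpha^2m$ and $\sqrt{\det\mathbf S}\asymp\alpha^2m(m-1)/N_1$.

Put $s=\alpha\|\bu\|$. For $s\leq N_1/2$, we have $m\geq2$ and $m\asymp N_1/(1+s)$. For larger $s$, $m$ is bounded and has angular mean $\asymp N_1/s$, and $m\leq1$ once $s>2N_1$. Integration in polar coordinates gives
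\[
V_1\asymp\min\Big\{\frac{\sqrt{N_1\Es}}{(1+\Es)^{1/4}},N_1\Big\},\qquad
V_2\asymp N_1\log\big(1+\min\{\Es,N_1\}\big).
\]
In \eqref{eq:three} we may replace $\sqrt\gamma$ by $\sqrt{K\Es}$, since $V_1\lesssim1+V_2$. The second entry of the minimum in $V_1$ matters only when $\Es\gtrsim N_1^2$. In that range, either entry multiplied by $\sqrt{K\Es}$ is $\lesssim K\Es$. This proves \eqref{eq:array}.

In Corollary \ref{cor:gauss}, $\gamma=2$. Taking square roots termwise in \eqref{eq:W} gives $V\leq2\pi+4\sqrt2L+4\binom L2\lesssim N^2$. For $h_n=2^n$ and $\Es=1$, let $\alpha_n=2^{n+1/2}$. The $N^2$ rectangles
\[
\{\tfrac12<\alpha_nu_1\leq1,\ \tfrac12<\alpha_{n'}u_2\leq1\},\qquad1\leq n,n'\leq N,
\]
are disjoint subsets of $\mathbb D$, and on them $W\geq\alpha_n\alpha_{n'}$. Hence $V\geq N^2/4$.

For a Gaussian input, the two real coordinates pass through independent channels. The sign of $u_1$ and $j=\lfloor\log_2|u_1|\rfloor$ have entropy $O(1)$, whatever the variance. Given them, the $n$-th bit carries information $\lesssim\min\{4^{n+j},2^{-n-j}\}$ about $u_1$. The first bound follows from \eqref{eq:KL}, and the second from the entropy of the bit. The bits are independent given $u_1$, so their joint information is at most the sum of these bounds, which is $O(1)$. The same holds for $u_2$.

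\end{document}
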